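# Squeezed vacuum from Rabi interactions at six decibels per gate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rabi interactions with a single qubit can squeeze an oscillator without any measurement, and numerically optimized sequences have been reported to gain 3–4 dB per pair of gates. Here we determine the best possible rate at fixed fidelity. We construct a unitary protocol that prepares squeezed vacuum of relative width $\Delta$, at any fixed fidelity $1/2\le F<1$, with $\log_2(1/\Delta)+O(1)$ gates. This is 6.02 dB per gate, and we prove that no sequence can save more than a constant number of gates. The same protocol comes arbitrarily close to the speed limit, which we show to be $\operatorname{erf}^{-1}(F)/\Delta$ asymptotically. It works by preparing a grid state and then undoing a grid-state preparation in the conjugate quadrature. For the stricter measure of quadrature variance, we reach the uncertainty limit unconditionally in nearly minimal time, or at 6.02 dB per pair of gates with heralding.

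## I. INTRODUCTION

Squeezed states are used to sense small displacements and to build Gottesman-Kitaev-Preskill grid states [1]. In trapped ions and superconducting circuits, the oscillator is commonly controlled through a Rabi interaction, which displaces it in a direction set by a qubit [2,3]. It is therefore natural to ask how many such gates, and how much time, a given amount of squeezing requires.

Hastrup, Park, Filip and Andersen [4] showed that alternating two Rabi gates squeezes the vacuum unconditionally. Their numerically optimized sequences have fidelities above 0.99 and reduce the variance by 3–4 dB per pair of gates, while the duration roughly doubles with each pair. Eickbusch *et al.* [5] found shorter sequences by optimizing over general conditional displacements, and measured 11.1 dB. Singh, Royer and Girvin [6] gave a semi-analytic protocol that widens a Gaussian in small increments. These works treat moderate squeezing, and we know of no proof that any rate in dB per gate persists. Rigorous Rabi synthesis of polynomial phase gates is available [7], but its gate count grows with the strength of the phase, and hence polynomially in $1/\Delta$ if it is used for squeezing. Logarithmic-depth circuits are known for grid states when squeezed inputs or squeezing gates are supplied [8,9].

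Here we show that the optimal rate at fixed fidelity is 6.02 dB per gate, three to four times the rate reported in Ref. [4], and that it is compatible with the optimal duration. We build on the split-and-disentangle cascade of Refs. [4,8], on recursive amplitude loading [10,11], and on quantum signal processing [12]. Two further ideas give the result. First, a Fourier symmetry reduces squeezing to two grid-state preparations, in which all peaks are well separated. Second, one gate can finish one level of the cascade and begin the next. Both quadratures have also been used together for qubit-to-oscillator transfer [13]. Our lower bounds sharpen, for squeezed vacuum, counting and speed arguments of the kind used in Refs. [13,14].

## II. PROTOCOL

Let $[\hat X,\hat P]=i$. The vacuum has wave function $\varphi(x)=\pi^{-1/4}e^{-x^2/2}$. The target is $g(x)=\sqrt\Delta\,\varphi(\Delta x)$, which has $\langle\hat P^2\rangle=\Delta^2/2$ and a squeezing of $6.02\log_2(1/\Delta)$ dB. A Rabi gate is

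$$
\hat G(u,v)=\exp[i(u\hat P+v\hat X)\hat\sigma],\tag{1}
$$

where $\hat\sigma$ is a Pauli operator along any axis. This is the conditional displacement used in Refs. [5,6], and it takes a time $\sqrt{u^2+v^2}$ at unit coupling. Qubit rotations are not counted, since commuting them to the end only changes the axes of the gates. A sequence of $M$ gates with total duration $T$ acts on $|\varphi,0\rangle$. The qubit is then discarded, leaving a state $\rho$ with fidelity $F=\langle g|\rho|g\rangle$.

Consider the rescaled Fourier transform

$$
(\hat R\psi)(x)=\sqrt{\frac{\Delta}{2\pi}}\int dx'\,e^{-i\Delta xx'}\psi(x').
$$

It is unitary and satisfies

$$
\hat R\varphi=g,\qquad \hat R\,\hat G(u,v)\,\hat R^\dagger=\hat G(-v/\Delta,\ \Delta u).\tag{2}
$$

We never apply $\hat R$ itself. We only use the fact that conjugation by $\hat R$ turns one Rabi sequence into another.

Define $\lambda>0$ by $\Delta=\lambda\sqrt{1+\lambda^2}$, and introduce the grid state

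$$
\Gamma_h(x)=\Big(\frac{\lambda h}{\sqrt\pi}\Big)^{1/2}e^{-\lambda^2x^2/2}\sum_{a\in(\mathbb Z+1/2)h}\sin\Big(\frac{\pi a}{h}\Big)\varphi(x-a).\tag{3}
$$

The familiar Fourier symmetry of grid states [1] takes the exact form (Supplementary Material, S1)

$$
\hat R\,\Gamma_{h'}=-i\,\Gamma_h\quad\text{for}\quad hh'=2\pi\Delta/\lambda^2.\tag{4}
$$

Suppose that $\hat W$ and $\hat W'$ prepare $\Gamma_h$ and $\Gamma_{h'}$ from vacuum and return the qubit to $|0\rangle$. Then the Rabi sequence

$$
\hat U=(\hat R\,\hat W'^\dagger\hat R^\dagger)\,\hat W\tag{5}
$$

maps $|\varphi,0\rangle$ to $i|g,0\rangle$. We choose both spacings of order $\Delta^{-1/2}$. Each grid then has of order $\Delta^{-1/2}$ significant peaks, and neighboring peaks barely overlap.

We build $\hat W$ in $m$ levels, each of which doubles the number of peaks. Put $D=2^{m-1}h$ and $s_k=2^{-k}D$. Level $k$ prepares the qubit in a superposition and then applies

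$$
\hat S_k=e^{-is_k\hat P\hat\sigma_z},\qquad
\hat E_k=\exp\Big[\frac{i\pi}{4}\Big(\frac{\hat X}{s_k}\pm1\Big)\hat\sigma_y\Big],\tag{6}
$$

with the minus sign for $k=1$ and the plus sign otherwise. The gate $\hat S_k$ splits each peak in two. At the centers of the new peaks, $\hat E_k$ returns the qubit exactly to $|0\rangle$.

An equal split needs the qubit state $|+\rangle$. We prepare it with the rotation $\hat Q_+$ that obeys $\hat Q_+|0\rangle=|+\rangle$ and $\hat Q_+^\dagger\hat\sigma_z\hat Q_+=\hat\sigma_y$. The commutator of $\hat P\hat\sigma_y$ and $\hat X\hat\sigma_y$ is a number, so up to a global phase

$$
\hat S_{k+1}\hat Q_+\hat E_k=\hat Q_+\exp\Big[i\Big(\frac{\pi\hat X}{4s_k}-s_{k+1}\hat P\Big)\hat\sigma_y\Big]e^{\pm i\pi\hat\sigma_y/4}.\tag{7}
$$

A level with an equal split therefore costs a single gate.

The Gaussian envelope requires unequal splits, but only in the first few levels. As a closed-form example, take $\hat W'=\hat W$, $m\ge4$, $\Delta=11.52/(4^m\pi)$ and $h^2=2\pi(1+\Delta^2)/\Delta$. Use $\hat Q_+$ at every level except $k=2,3,4$, where it is replaced by

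$$
\exp[-i(\pi/4+\theta_k\hat X/s_{k-1})\hat\sigma_y],\qquad(\theta_2,\theta_3,\theta_4)=(0.48,\ 0.16,\ 0.044).\tag{8}
$$

Each of these rotations combines with the preceding $\hat E_{k-1}$. The full sequence has

$$
M=2m+8<\log_2(1/\Delta)+10
$$

gates, and $F>0.99$ for all sufficiently large $m$ (S7).

For higher accuracy, two errors must be controlled. The envelope must be shaped more precisely, and $\hat E_k$ is imperfect away from the peak centers. The first error matters only near the start of the cascade and the second only near its end. To reach an error $\varepsilon$, it suffices to modify $O(\log(1/\varepsilon))$ levels, however long the cascade is. This gives our main result, proved in S2–S4.

**Result 1.** *There are constants $C,\Delta_0>0$ such that, for all $\Delta\le\Delta_0$, $\Delta^4\le\varepsilon\le1/10$ and $\tau\ge1/3$, there is a sequence of Rabi gates with*

$$
M\le\log_2\frac1\Delta+C\ell\ln\ell,\qquad T\le\frac\tau\Delta+\frac{C}{\sqrt\Delta},\qquad F\ge\operatorname{erf}\tau-C\varepsilon,\tag{9}
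$$

*where $\ell=\ln(1/\varepsilon)$.*

Neither leading term can be improved, as we show in S5.

**Result 2.** *Every sequence of $M$ Rabi gates with duration $T$ satisfies, for all $\Delta,w>0$,*

$$
\sqrt F\le\sqrt{\operatorname{erf}\big(\Delta\min\{2^Mw,\ T+w\}\big)}+\sqrt{\operatorname{erfc}w},\tag{10}
$$

*and*

$$
2\operatorname{Var}\hat P\ge\max\Big\{\frac2\pi\,4^{-M},\ (1+\sqrt2\,T)^{-2}\Big\}.\tag{11}
$$

Choosing $w$ with $\operatorname{erfc}w=F/4$ in Eq. (10) bounds $M$ from below. Choosing $w=\Delta^{-1/2}$ gives $F\le\operatorname{erf}(\Delta T)+O(\sqrt\Delta)$. For any fixed $1/2\le F<1$, the two results together give

$$
M_{\min}=\log_2\frac1\Delta+O(1),\qquad T_{\min}=\frac{\operatorname{erf}^{-1}(F)+o(1)}{\Delta}.\tag{12}
$$

One sequence can have $\log_2(1/\Delta)+O(1)$ gates while exceeding $T_{\min}$ by an arbitrarily small fixed fraction. For $F=0.99$, the speed limit is about $1.82/\Delta$.

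If only pure $\hat X$ and pure $\hat P$ couplings are available, we omit the merging in Eq. (7) and obtain 6.02 dB per pair of gates. This is optimal for alternating couplings, because the proof of Result 2 counts only gates with $u\ne0$.

High fidelity does not by itself imply a small variance, since a weak component at large momentum can dominate $\langle\hat P^2\rangle$. As the variance is the main figure of merit in Ref. [4], we treat it separately in S6.

**Result 3.** *(a) There are unitary sequences with*

$$
M=O\Big(\ln\frac1\Delta\,\ln\ln\frac1\Delta\Big),\qquad T=O\Big(\frac1\Delta\sqrt{\ln\frac1\Delta}\Big),
$$

*for which $2\langle\hat P^2\rangle/\Delta^2\to1$ and $2\langle\hat X^2\rangle\Delta^2\to1$ as $\Delta\to0$.*

*(b) Fix $\delta>0$ and allow intermediate qubit measurements. For small $\Delta$, both ratios can be brought within $\delta$ of one, with heralding probability at least $1-\delta$, using $2\log_2(1/\Delta)+O(\ln\ln(1/\Delta))$ gates and an interaction time $O(1/\Delta)$. The constants depend on $\delta$.*

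Part (a) is unconditional and has vanishing excess anti-squeezing. Asymptotically it gains 6.02 dB per doubling of the duration, which is optimal by Eq. (11) and compares with 3–4 dB in Ref. [4]. Part (b) gains 6.02 dB per pair of gates. For displacement sensing no heralding is needed: a sufficiently high fixed fidelity already guarantees any desired fraction, below one, of the target's homodyne Fisher information (S6).

These results are asymptotic and assume noiseless gates. The constants in Result 1 are large and have not been optimized. Even for the sequence of Eq. (8), the finite-size correction of order $\sqrt\Delta$ is not small at 10–15 dB, and we claim no advantage over numerical optimization in that range.

## III. CONCLUSION

We have determined the cost of preparing squeezed vacuum from Rabi interactions at fixed fidelity, up to an additive constant in the gate count and to leading order in the duration. Each additional gate can halve the width of the state, and no sequence can sustain a higher rate. The protocol needs one qubit and no measurement, and it passes through a finite-energy grid state halfway.

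One case remains open. For unitary sequences judged by variance alone, our gate count exceeds the lower bound by a factor $O(\ln\ln(1/\Delta))$. In that case we improve on the duration of Ref. [4], but not on its numerically observed trend in gate number.

# Supplementary Material

Global phases are ignored. Unless stated otherwise, implied constants are absolute and $\Delta$ is smaller than an absolute constant.

## S1. Fourier transform of the grid state

The sum in Eq. (3) is antiperiodic with period $h$, and its Fourier series is

$$
-\frac{i\sqrt{2\pi}}{h}\sum_{j\in\mathbb Z}(-1)^j\varphi(q_j)e^{iq_jx},\qquad q_j=\frac{2\pi(j+1/2)}h.
$$

The operator $\hat R$ maps $e^{-\lambda^2x^2/2}e^{iqx}$ to $\sqrt\Delta\,\lambda^{-1}e^{-(\Delta x-q)^2/2\lambda^2}$. Since $\Delta^2=\lambda^2(1+\lambda^2)$,

$$
q^2+\frac{(\Delta x-q)^2}{\lambda^2}=\lambda^2x^2+\Big(x-\frac{\Delta q}{\lambda^2}\Big)^2.
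$$

The new centers are $\Delta q_j/\lambda^2=(j+1/2)h'$, and the prefactors combine to $-i(\lambda h'/\sqrt\pi)^{1/2}$. Hence $\hat R\Gamma_h=-i\Gamma_{h'}$. Exchanging $h$ and $h'$ gives Eq. (4).

## S2. Position-dependent qubit rotations

Both kinds of correction use the following lemma.

**Lemma 1.** *Let $K\ge2$ and $r\ge1$ be integers, and let $x_j=x_0+jH$ with $H>0$. For each $j$ modulo $K$, let $\mathbf n_j(y)\in\mathbb C^2$ be analytic for $|y|<H$, of norm at most 2, and a real unit vector for real $y$. There is a product $Q(\hat X)$ of qubit rotations and $O(Kr)$ gates $e^{i\pi\hat X\hat\sigma_z/KH}$ such that*

$$
\big\|Q(x_j+y)|0\rangle-\mathbf n_j(y)\big\|\le(C_0|y|/H)^r\tag{S1}
$$

*for all integers $j$ and real $|y|<H$. Here $C_0\ge24$ is an absolute constant. The duration is $O(r/H)$.*

*Proof.* Put $\theta=2\pi(x-x_0)/KH$ and $t=\sin K\theta$. We construct local approximations, join them into one trigonometric polynomial of norm at most one, and realize that polynomial with gates.

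The function $\mathbf n_j\big((H/2\pi)\arcsin t\big)$ is analytic in the unit disk, with real Taylor coefficients of norm at most 2. Let $\mathbf m_j(t)$ be its Taylor polynomial of degree $2r-1$. For $|t|\le1/2$ the remainder is at most $4t^{2r}$. For $1/2\le|t|\le1$ we have $\|\mathbf m_j\|\le4r\le(4t)^{2r}$. Therefore

$$
\|\mathbf m_j(t)\|\le1+(4t)^{2r}\qquad(-1\le t\le1).\tag{S2}
$$

With $y=x-x_j$, consider the Fejér kernels

$$
\nu_j=\Big|\frac1K\sum_{l=0}^{K-1}e^{il(\theta-2\pi j/K)}\Big|^2=\frac{\sin^2(\pi y/H)}{K^2\sin^2(\pi y/KH)}.
$$

They are nonnegative and sum to one over $j$ modulo $K$. Write $q_j=1-\nu_j$. Expanding the square and using $1-\cos z\le z^2/2$ gives $q_j\le4y^2/H^2$. Moreover, one of the two nodes adjacent to $x$ has an index $i\not\equiv j$, and $\nu_i\ge\sin^2(\pi y/H)/\pi^2\ge t^2/4\pi^2$. Thus $(4t)^2\le Bq_j$ for all $x$, with $B=632$.

We sharpen these kernels by majority voting. Draw $J=2r(B+1)$ independent labels from the distribution $(\nu_j)$. Let $N_j$ count the labels different from $j$, and set $\omega_j=\Pr(N_j<r)$. For $0\le i<r$ we have $\binom J{i+r}/\binom Ji\ge[(J-2r)/2r]^r=B^r$, so

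$$
\Pr(N_j=i+r)\ge(Bq_j)^r\Pr(N_j=i).
$$

Together with Eq. (S2), this yields $\omega_j\|\mathbf m_j\|\le\Pr(N_j<2r)$. The events $N_j<2r$ are disjoint, since each requires an absolute majority for $j$. Consequently,

$$
\mathbf a(\theta)=\sum_j\omega_j\mathbf m_j(t)
$$

is a real trigonometric polynomial of degree $d=O(Kr)$ with $\|\mathbf a\|\le1$.

The terms with index other than $j$ have total norm at most $1-\omega_j$, and $1-\omega_j\le\binom Jrq_j^r\le(eJq_j/r)^r$. For $|y|\le H/12$ we have $|t|\le1/2$, and so

$$
\|\mathbf a-\mathbf n_j(y)\|\le4t^{2r}+2(1-\omega_j)\le(C_1y/H)^{2r}
$$

with an absolute constant $C_1$.

By the Fejér–Riesz theorem, $1-\|\mathbf a\|^2=|p(e^{i\theta})|^2$ for a polynomial $p$ of degree at most $2d$. Let $\mathbf b$ consist of the real and imaginary parts of $e^{-id\theta}p$. Then $\mathbf a+i\mathbf b$ is a unit vector, and

$$
\|\mathbf a+i\mathbf b-\mathbf n_j\|^2=2-2\,\mathbf a\cdot\mathbf n_j\le2\|\mathbf a-\mathbf n_j\|.
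$$

Theorem 3 of Ref. [12] states that two polynomials in $z$ of degree at most $n$, whose squared moduli sum to one on $|z|=1$, form the first column of a product of $n$ factors $\operatorname{diag}(z,1)$ interleaved with constant unitaries. Apply it to $e^{id\theta}(\mathbf a+i\mathbf b)$ with $n=2d$. Replacing each $\operatorname{diag}(e^{i\theta},1)$ by $e^{i\theta\hat\sigma_z/2}$ removes the prefactor $e^{id\theta}$. This proves Eq. (S1) for $|y|\le H/12$. For larger $|y|$ its right side is at least 2. ∎

## S3. Preparing the grid state

Let $\Delta^4\le\varepsilon\le1/10$, $\ell=\ln(1/\varepsilon)$ and $w=\sqrt{2\ell}$.

**Lemma 2.** *Suppose that $1\le h\sqrt\Delta\le7$ and that $\tau=\lambda(D-h)$ lies in $[1/3,3w]$, where $D=2^{m-1}h$. There is a sequence $\hat W$ of $m+O(\ell\ln\ell)$ gates, with $\sum|u|<D$ and $\sum|v|=O(\sqrt\Delta)$, such that*

$$
|\langle\Gamma_h,0|\hat W|\varphi,0\rangle|\ge\sqrt{\operatorname{erf}\tau}-O(\varepsilon).
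$$

*If $\tau\ge w$, then $\hat W|\varphi,0\rangle=|\Gamma_h,0\rangle+O(\varepsilon)$ in norm.*

*Proof.* Let $\chi$ be the restriction of $\varphi$ to $[-w,w]$. Then $\|\varphi-\chi\|^2=\operatorname{erfc}w\le\varepsilon^2$, so we may use $\chi$ as the input. Note that $w<h/2$ for small $\Delta$.

**The ideal cascade.** Let $A_k$ be the set of sums $\pm s_1\pm\dots\pm s_k$, and $O_k$ the set of sums $\pm s_{k+1}\pm\dots\pm s_m$, with $A_0=O_m=\{0\}$. For $k\ge1$, $A_k$ consists of the odd multiples of $s_k$ in $(-D,D)$. In the manner of Refs. [10,11], define

$$
Z_k(x)=\sum_{o\in O_k}e^{-\lambda^2(x+o)^2},\qquad
\mathbf n_k(x)=\frac{\big(\sqrt{Z_k(x+s_k)},\ \sqrt{Z_k(x-s_k)}\big)}{\sqrt{Z_{k-1}(x)}}.
$$

Since $Z_{k-1}(x)=Z_k(x+s_k)+Z_k(x-s_k)$, the vector $\mathbf n_k(x)$ is a unit vector for real $x$. The ideal state after level $k$ is supported within $w$ of $A_k$ and equals

$$
\Phi_k(a+y)=\varsigma_k(a)\sqrt{\frac{Z_k(a+y)}{Z_0(y)}}\,\chi(y),\qquad a\in A_k,\tag{S3}
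$$

where $\varsigma_0=1$ and $\varsigma_k(a)=\sin(\pi a/2s_k)$. Thus $\Phi_0=\chi$ and $\|\Phi_k\|=\|\chi\|$.

To pass from $\Phi_{k-1}$ to $\Phi_k$, prepare the qubit in $\mathbf n_k(x)$, apply $\hat S_k$, and apply $\hat E_k$ with $\hat X$ replaced by the center of each peak. The amplitudes agree with Eq. (S3) by construction, so only the signs need checking.

For $k\ge2$, a parent peak at $(4i+2)s_k$ has sign $(-1)^i$. At its child $(4i+3)s_k$, the rotation $\hat E_k$ sends $|0\rangle$ to $-(-1)^i|0\rangle$. At its child $(4i+1)s_k$, it sends $|1\rangle$ to $(-1)^i|0\rangle$. The resulting signs are $-1$ and $+1$, which equal $\varsigma_k$. For $k=1$, the children at $\pm s_1$ receive the signs $\pm1$, as required.

We now replace the two ideal rotations of each level by gates. By unitarity, the total error is at most the sum of their largest pointwise errors on the ideal states.

**Disentangling.** When $s_k\ge w/\varepsilon$, use $\hat E_k$ itself. Its error is at most $\pi w/4s_k$, and these errors sum to $O(\varepsilon)$.

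There are $O(\ell)$ remaining levels. For each, apply Lemma 1 with $K=4$, $H=2s_k$ and $r=24$. Take the odd multiples of $s_k$ as nodes, with the constant vectors $E_k(x_j)^\dagger|0\rangle$, and use $Q^\dagger$ in place of $\hat E_k$. Since $C_0w/H\le\Delta^{1/3}$, the error is at most $\Delta^8\le\varepsilon^2$, at a cost of $O(1)$ gates per level.

All disentangling operations together have $\sum|v|=O(\sum_k1/s_k)=O(\sqrt\Delta)$.

**Shaping the envelope.** The functions $e^{\lambda^2x^2}Z_k(x\pm s_k)$ are sums of terms $e^{-\lambda^2o^2-2\lambda^2ox}$ with $|o|<2s_k$. In the strip

$$
|\operatorname{Im}x|<\rho_k=\frac{\pi}{16\lambda^2s_k},
$$

each term has argument between $-\pi/4$ and $\pi/4$. The ratios $Z_k(x\pm s_k)/Z_{k-1}(x)$ therefore have positive real part and modulus at most one. Hence $\mathbf n_k$ is analytic in the strip, with norm at most $\sqrt2$.

Put $\beta=\lambda D$, so that $1/3\le\beta\le4w$, and define

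$$
\gamma_k=\frac{\rho_k}D=\frac{\pi2^k}{16\beta^2}.
$$

All ideal states are supported in $|x|\le D$. There are three cases.

(i) *Levels with $\gamma_k<2C_0$.* Let $\kappa$ be the least integer with $2^\kappa\ge\max\{2^k,1/\gamma_k\}$, and set $H=2^{-\kappa}D\le\rho_k$. The $K=2^{\kappa+1}$ nodes $jH$ with $-2^\kappa\le j<2^\kappa$ include $A_{k-1}$. Apply Lemma 1 to the functions $\mathbf n_k(jH+y)$ with $r=24$. In this case $2^k=O(\beta^2)$, so the values of $2^\kappa$ sum to $O(\beta^2)=O(\ell)$. It follows that $C_0w/H\le\Delta^{1/3}$, and each error is at most $\varepsilon^2$. These levels use $O(\ell)$ gates in total, with $\sum|v|=O(\ell/D)$.

(ii) *Levels with $2C_0\le\gamma_k<1/\varepsilon$.* There are at most $\log_2(1/\varepsilon)$ of them, and the $i$th has $\gamma_k\ge2^iC_0$. Apply Lemma 1 with $x_0=0$, $K=2$ and $H=\rho_k$, taking both functions equal to $\mathbf n_k$ and

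$$
r=\lceil(2/i)\log_2(1/\varepsilon)\rceil.
$$

On $|x|\le D$ the error is at most $2^{-ir}\le\varepsilon^2$. Summing over $i$ gives $O(\ell\ln\ell)$ gates, with $\sum|v|=O(\ell/D)$.

(iii) *All other levels.* Here $\gamma_k\ge1/\varepsilon$, and we use $\hat Q_+$. By symmetry $\mathbf n_k(0)=|+\rangle$, so the Schwarz lemma bounds the error by $3/\gamma_k$. These errors sum to at most $6\varepsilon$.

The total error is $O(\varepsilon+\ell\varepsilon^2)=O(\varepsilon)$. Only the $m$ gates $\hat S_k$ couple to $\hat P$, so $\sum|u|<D$. Also $\ell/D=O(\sqrt\Delta)$. By Eq. (7), an uncorrected $\hat E_k$ costs no extra gate when level $k+1$ is of type (iii), which covers all but $O(\ell)$ levels. The gate count is therefore $m+O(\ell\ln\ell)$.

**Comparison with $\Gamma_h$.** Let $\mathcal Gf$ denote the right side of Eq. (3) with $f$ in place of $\varphi$. If $f$ is supported in an interval of length $h$, then $\|\mathcal Gf\|^2=\int z|f|^2dy$, where Poisson summation gives

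$$
z(y)=\frac{\lambda h}{\sqrt\pi}\sum_{a\in(\mathbb Z+1/2)h}e^{-\lambda^2(a+y)^2}=1+O\big(e^{-\pi^2/\lambda^2h^2}\big)=1+O(\varepsilon^2).
$$

Cut $\varphi-\chi$ into cells of length $h$ centered at $ih$. The central piece has norm at most $\varepsilon$, and piece $i\ne0$ has norm at most $\varepsilon^{(2|i|-1)^2}$. Thus $\|\Gamma_h-\mathcal G\chi\|=O(\varepsilon)$.

For $|y|\le h/2$, the sites with $|a|>D$ contribute at most $\operatorname{erfc}[\lambda(D-h)]=\operatorname{erfc}\tau$ to $z(y)$, by comparison with an integral. Therefore

$$
\langle\mathcal G\chi|\Phi_m\rangle=\int dy\,\chi(y)^2\sqrt{\frac{\lambda hZ_0(y)}{\sqrt\pi}}\ \ge\ \sqrt{\operatorname{erf}\tau}-O(\varepsilon^2).
$$

This proves the first claim. If $\tau\ge w$, this overlap and both norms are $1+O(\varepsilon^2)$. Then $\|\mathcal G\chi-\Phi_m\|=O(\varepsilon)$, which proves the second. ∎

## S4. Proof of Result 1

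We may assume $\tau\le w$, because $\operatorname{erf}w\ge1-\varepsilon^2$. Choose $m\ge2$ so that

$$
h=\frac{\tau}{\lambda(2^{m-1}-1)}
$$

satisfies $1\le h\sqrt\Delta\le3$. This is possible because consecutive values differ by at most a factor of 3. The dual spacing $h'=2\pi(1+\lambda^2)/(\Delta h)$ then obeys $2\le h'\sqrt\Delta\le7$. Choose the least $m'$ for which $D'=2^{m'-1}h'$ has $\lambda(D'-h')\ge w$. This quantity is at most $3w$.

Take $\hat W$ and $\hat W'$ from Lemma 2. Equations (2), (4) and (5) give

$$
|\langle g,0|\hat U|\varphi,0\rangle|=\big|\big(\hat R\hat W'|\varphi,0\rangle\big)^\dagger\,\hat W|\varphi,0\rangle\big|\ge\sqrt{\operatorname{erf}\tau}-O(\varepsilon),
$$

so $F\ge\operatorname{erf}\tau-O(\varepsilon)$. Both $2^m$ and $2^{m'}$ are $O(w/\sqrt\Delta)$, so $M\le\log_2(1/\Delta)+O(\ell\ln\ell)$. Finally, by Eq. (2),

$$
T\le D+O(\sqrt\Delta)+\Delta D'+\frac{O(\sqrt\Delta)}{\Delta}=\frac\tau\Delta+O(\Delta^{-1/2}).
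$$

This proves Result 1. ∎

For later use, note that when $\tau=w$ the second part of Lemma 2 applies to both halves. In that case

$$
\hat U|\varphi,0\rangle=|g,0\rangle+|e\rangle,\qquad\|e\|=O(\varepsilon),\qquad T=O(w/\Delta),\qquad V\equiv\sum|v|=O(w).\tag{S4}
$$

## S5. Proof of Result 2

Let $\hat U$ be any sequence and $\psi=\hat U|\varphi,0\rangle$. For arbitrary $w>0$, let $\chi$ be the restriction of $\varphi$ to $[-w,w]$.

In the eigenbasis of its Pauli operator, a Rabi gate translates the wave function by $\pm u$ and multiplies it by a phase. Hence $\hat U|\chi,0\rangle$ is supported on a set $S$ that is a union of at most $2^M$ intervals of length $2w$, all contained in $[-T-w,T+w]$. In particular,

$$
|S|\le2\min\{2^Mw,\ T+w\}.
$$

The weight of $g$ on $S$ is at most its weight on a centered interval of the same length, which is $\operatorname{erf}(\Delta|S|/2)$. The omitted part $\varphi-\chi$ has norm $\sqrt{\operatorname{erfc}w}$. The Cauchy–Schwarz and triangle inequalities give Eq. (10).

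The unit vector $\hat U|\chi,0\rangle/\|\chi\|$ is supported on $S$ and has overlap $\|\chi\|$ with $\psi$. So $\psi$ has weight at least $\operatorname{erf}w$ on $S$. The inequality $\sup_x\|f(x)\|^2\le\|f\|\|f'\|$, applied to $f=e^{-i\langle\hat P\rangle x}\psi$, bounds the position density by $\sqrt{\operatorname{Var}\hat P}$. Thus

$$
\operatorname{erf}w\le2^{M+1}w\sqrt{\operatorname{Var}\hat P}.
$$

Letting $w\to0$ gives the first bound in Eq. (11).

A gate maps $\hat X$ to $\hat X-u\hat\sigma$, so $\langle\hat X^2\rangle^{1/2}\le2^{-1/2}+T$. The uncertainty relation gives the second bound. ∎

## S6. Quadrature variances and Fisher information

A gate adds to $\hat P$ the commuting operator $v\hat\sigma$. By Minkowski's inequality it increases $\langle\hat P^4\rangle^{1/4}$ by at most $|v|$. Likewise, it increases $\langle\hat X^4\rangle^{1/4}$ by at most $|u|$. For the state in Eq. (S4), this implies $\|\hat P^2e\|=O(w^2)$ and $\|\hat X^2e\|=O(w^2/\Delta^2)$. Using $\|\hat Ae\|^2\le\|e\|\|\hat A^2e\|$ for self-adjoint $\hat A$, we obtain

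$$
\|\hat Pe\|=O(w\sqrt\varepsilon),\qquad\|\hat Xe\|=O(w\sqrt\varepsilon/\Delta).\tag{S5}
$$

**Result 3(a).** Set $\varepsilon=\Delta^4$. By Eq. (S5), both second moments have relative error $O(\Delta w)$, which tends to zero. The gate count and duration follow from Eqs. (9) and (S4). ∎

**Result 3(b).** Keep $\varepsilon$ fixed and project the qubit onto $|0\rangle$. The oscillator vector is then $g+e$, where the projected error still obeys the bounds above. We remove its momentum tail with a filter of the type used in phase estimation [15].

Set $\Lambda=\varepsilon^{1/3}/\Delta$. For $j=1,\dots,n$, apply $\exp(i2^{-j}\Lambda\hat P\hat\sigma_x)$, measure the qubit, and keep the outcome 0. This takes an interaction time below $\Lambda$ and multiplies the state by

$$
f(\hat P),\qquad f(p)=\prod_{j=1}^n\cos(2^{-j}\Lambda p)=\frac{\sin\Lambda p}{2^n\sin(2^{-n}\Lambda p)}.
$$

Choose the least $n$ with

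$$
p_0\equiv\frac{2^{n-1}\pi}{\Lambda}\ge V+\sqrt{8\ln(1/\Delta)}.
$$

Then $n\le\log_2(1/\Delta)+O(\ln\ln(1/\Delta))$, which gives the stated gate count.

For $|p|\le p_0$ we have $|pf(p)|\le\pi/2\Lambda$. The support argument of S5, applied in momentum space, shows that the part of $e$ with $|p|>p_0$ has norm $O(\Delta^4)$. Its contribution to $\|\hat Pe\|$ is therefore $O(w\Delta^2)$. For small $\Delta$ we conclude that

$$
\|\hat Pfe\|=O(\varepsilon/\Lambda+w\Delta^2)=O(\varepsilon^{2/3}\Delta).
$$

Next, $|1-f(p)|\le\Lambda^2p^2/6$. The norms of $(1-f)g$, $\Delta^{-1}\hat P(1-f)g$ and $\Delta(1-f)\hat Xg$ are therefore all $O(\varepsilon^{2/3})$. Finally, $\hat Xf=f\hat X+if'$ with $|f'|\le\Lambda$.

Combining these estimates with Eq. (S5), the failure probability is $O(\varepsilon^{2/3})$, and both second moments have relative error $O(\varepsilon^{1/3})$. Choosing $\varepsilon$ small enough in terms of $\delta$ completes the proof. ∎

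**Fisher information.** Let $\varrho(p)$ be the momentum density. In the convention of Ref. [4], the homodyne Fisher information is $I_C=2\int\varrho'^2/\varrho\,dp$, which equals $4/\Delta^2$ for the target. Integration by parts and the Cauchy–Schwarz inequality give, for any $c>0$,

$$
I_C\ge\frac{2c^2}{\Delta^2}\,\frac{\langle\cos(c\hat P/\Delta)\rangle^2}{\langle\sin^2(c\hat P/\Delta)\rangle}.
$$

For the target, the two expectation values are $e^{-c^2/4}$ and $(1-e^{-c^2})/2$. For the prepared state, each differs from these by at most $2\sqrt{1-F}$. Taking $c$ small, and then $F$ close to one, makes the bound arbitrarily close to $4/\Delta^2$, uniformly in $\Delta$.

## S7. The closed-form sequence

For the sequence of Eq. (8), each half contains $m$ splitting gates and four unmerged rotations, at $k=1,2,3,m$. Hence $M=2m+8$. Put $\mu=\Delta/\sqrt{1+\Delta^2}$, so that $\mu h=\sqrt{2\pi\Delta}$ and $\mu D=2.4$.

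Truncating $\varphi$ at $|y|=h/2$ causes an exponentially small error. Replacing $\hat X$ by the peak center in a rotation of strength $v$ then changes the state by at most $|v|/\sqrt2$. Since $\sum|v|=O(\sqrt\Delta)$,

$$
\hat W|\varphi,0\rangle=\sum_{a\in A_m}\sin(\pi a/h)\,c_a|\varphi_a,0\rangle+O(\sqrt\Delta),
$$

where $\varphi_a(x)=\varphi(x-a)$. The coefficients $c_a$ are even in $a$ and constant on each of 16 bins of width 0.3 in $\mu a$.

A Gaussian integral gives

$$
\langle\hat R\varphi_b|\varphi_a\rangle=\sqrt{\frac{2\Delta}{1+\Delta^2}}\exp\Big[-\frac{\mu^2(a^2+b^2)}2+\frac{i\Delta ab}{1+\Delta^2}\Big].
$$

For $a=(k+1/2)h$ and $b=(j+1/2)h$, the phase factor is $i(-1)^{j+k}$, which cancels the alternating signs. The double sum therefore factorizes, and the midpoint rule yields

$$
\sqrt F\ge\sqrt{\frac{2\Delta}{1+\Delta^2}}\Big(\sum_ac_ae^{-\mu^2a^2/2}\Big)^2-O(\sqrt\Delta)=\frac{40\sqrt\pi}{3}\Big(\sum_{i=1}^8\bar c_ip_i\Big)^2-O(\sqrt\Delta).
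$$

Here $p_i$ is the standard normal probability of the interval $[0.3(i-1),0.3i]$. The $\bar c_i$ are the amplitudes of the eight positive bins, normalized so that $\sum\bar c_i^2=1$. Each is a product of three factors, one for each $k=2,3,4$. A parent peak at $js_{k-1}>0$ contributes $\sin(\pi/4+j\theta_k)$ to its inner child and $\cos(\pi/4+j\theta_k)$ to its outer child. The values are:

| $i$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| $\bar c_i$ | 0.57027 | 0.52217 | 0.44333 | 0.33940 | 0.24213 | 0.15363 | 0.08030 | 0.04154 |
| $p_i$ | 0.11791 | 0.10784 | 0.09019 | 0.06899 | 0.04826 | 0.03088 | 0.01807 | 0.00967 |

Thus $\sum_i\bar c_ip_i\approx0.20523$. Allowing for rounding, $\sqrt F\ge0.9952-O(\sqrt\Delta)$, so $F>0.99$ for all sufficiently large $m$.
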